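\documentclass[12pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kzero}{\mathrm{K}_0}
\newcommand{\Kone}{\mathrm{K}_1}
\newcommand{\Cts}{\mathrm{C}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[Cantor systems with finitely many minimal components]{Cantor systems with
finitely many minimal components: short proofs for the index map, finiteness,
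and ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of Bezuglyi, Niu, and Sun on the
crossed product of an indecomposable Cantor system with $k$ minimal components.
A telescoping sum identifies the index map with the coboundary map of a finite
graph, and this yields the statements on vertices and infinitesimals. Real rank
zero is obtained from finite sections of $k$ operators and one Schur complement,
without the theory of A$\mathbb T$ algebras, and the stable rank is also computed
directly. Stable finiteness, which is known to fail without a further hypothesis,
is proved under a necessary and sufficient condition which holds for every
non-elementary Bratteli diagram.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A homeomorphism of a Cantor set gives rise to a C*-algebra, its crossed product,
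and to a combinatorial object, its Bratteli diagram. Both can be understood by
cutting orbits into finite segments. The purpose of this paper is to show that,
when there are only finitely many minimal sets, very little is needed besides
this cutting.

Let $\sigma$ be a homeomorphism of a Cantor set $X$ with exactly $k$
\textit{minimal components} (minimal nonempty closed invariant sets)
$Y_1, \dots, Y_k$, and let $Y$ be their union. Assume that $(X,\sigma)$ is
\textit{indecomposable}, that is, $\emptyset$ and $X$ are its only invariant
clopen sets. With $A=\Cts(X)\rtimes_\sigma\Z$ and
$I=\Cts_0(X\setminus Y)\rtimes_\sigma\Z$, there is an extension
\begin{equation}\label{ext}
0\longrightarrow I\longrightarrow A\overset{\pi}{\longrightarrow}
\bigoplus_{i=1}^k \Cts(Y_i)\rtimes_\sigma\Z\longrightarrow 0 .
\end{equation}
Denote by $H\subseteq\Kzero(I)$ the image of its index map.

For a minimal system, Putnam \cite{Put89, Put90} proved that $A$ is an
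A$\mathbb T$ algebra, and stable rank one and real rank zero are deduced from
this structure. Beyond the minimal case, Poon \cite{Poon89} determined when $A$
has stable rank one, and Pimsner \cite{Pim} determined when it is finite. The main
theorem of Bezuglyi, Niu, and Sun (see Theorems 3.7 and 7.5 and Corollaries 7.7
and 7.9--7.11 of \cite{BNS}) consists of the following assertions.
\begin{enumerate}
\item[(A)] The algebra $A$ has \textit{stable rank} $2$ if $k\geq2$ and stable
rank $1$ if $k=1$. It has \textit{real rank zero} if $\sigma$ is aperiodic.
\item[(B)] One has $H\cong\Z^{k-1}$. In a non-elementary
Bratteli-Vershik-Kakutani model, the index map is determined by the
\textit{transition graphs}. The elements of $H$ have bounded coordinates, none
but $0$ is positive, and they are \textit{infinitesimals} if $\Kzero(I)$ is
simple. If $k\geq 2$, the diagram of $I$ has at least $k$ vertices at each level
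which carries a transition graph, and $\Kzero(I)$ has rational rank at least $k$.
\item[(C)] The algebra $A$ is \textit{stably finite}.
\end{enumerate}

We prove (A) and (B) in full (Theorems \ref{rr} and \ref{sr}, and Section
\ref{sec-graph}). Assertion (C) is false as it stands. It is derived in
\cite{BNS} from the claim that every system has a non-elementary model, and a
counterexample and a correction were given by Elliott, Li, and Niu
\cite[Remark 3.14, Example 3.15, Proposition 3.16]{ELN}; see also Example
\ref{north-south}. We prove (C) for exactly those systems for which it is true
(Theorem \ref{finite}), and these include all systems with a non-elementary model
(Corollary \ref{non-el}).

There are two simplifications. The first concerns (B) and (C). Summing a
coboundary along a tower leaves only two terms, and so the index map is the
coboundary map of the transition graph. Each set of vertices of this graph
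determines a clopen set, which $\sigma$ changes only at the edges entering or
leaving the set. These two remarks replace the model theorem, the path lifting
lemma, and the counting of edges in \cite[Sections 5--7]{BNS}.

The second concerns (A). In \cite{BNS}, and also in \cite[Proposition 3.1]{ELN}
and \cite{Rav}, real rank zero comes from Putnam's structure theorem for the
quotient in \eqref{ext}, followed by a theorem on extensions of algebras of real
rank zero. We use neither. Given an element of $A$, we perturb it on one long
orbit segment near each $Y_i$, so that the inverse of this finite block hardly
connects the two ends of the segment. The Schur complement of the blocks then
lies, up to a small error, in a finite dimensional algebra. The same argument
gives stable rank one when there is a single, infinite, minimal component. Real
rank zero is now known for all aperiodic systems by the theorem of An and Liu
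\cite{AL} on complexity rank, and a decoupling of local operators on $\Z$ into
finite blocks appears in the work of Bols \cite{Bols}. In our setting only $k$
fixed operators have to be decoupled, so strong convergence suffices and no
uniform estimate is needed.

Several ingredients are borrowed, and their short proofs are included. The
algebras of towers come from \cite{Put89, Poon90, HPS}. The transition graphs, the
lifting of the canonical unitaries, and the passage from the index map to
finiteness are from \cite{BNS}; finite graphs were used earlier to study positive
coboundaries, for instance in \cite{BH}. Schur complements were applied to real
rank by Brown and Pedersen \cite{BP}, and finite sections are a classical tool for
Toeplitz operators. The proof of Theorem \ref{sr} uses standard arguments from
\cite{Rie, FK, LR}. Apart from elementary operator theory, the only results used
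without proof are the textbook facts (F1)--(F4) below.

Section \ref{sec-prelim} fixes the notation and describes $\Kzero(I)$ in terms of
towers. Section \ref{sec-graph} treats (B) and (C), and Section \ref{sec-rank}
treats (A).

\section{Preliminaries and Notation}\label{sec-prelim}

\subsection{Cantor systems}
Throughout, $(X,\sigma)$ is indecomposable with minimal components
$Y_1,\dots,Y_k$. This is the meaning of indecomposability used in
\cite[Section 3.3]{BNS}. (It would not be enough to ask that no $Y_i$ be open: the
disjoint union of two systems with $k=1$ gives stable rank one.) The system is
\textit{aperiodic} if it has no periodic point, that is, if every $Y_i$ is
infinite.

Following \cite{BDK}, call $\sigma$ \textit{moving} if $\sigma(E)\not\subseteq E$
for every clopen set $E\neq\emptyset, X$. If $\sigma$ is not moving, then by
indecomposability there is a clopen set $E$ with $\sigma(E)\subsetneq E$. The
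nonempty clopen set $W=E\setminus\sigma(E)$ is then \textit{wandering}: its
translates are pairwise disjoint. It misses $Y$, since a point of $Y$ returns to
each of its neighbourhoods.

\subsection{Crossed products and K-theory}
The canonical unitary $u\in A$ satisfies $u^*\chi_Eu=\chi_{\sigma(E)}$ for clopen
$E$. Let $\cA$ be the dense *-subalgebra of finite sums $\sum_j a_ju^j$ with
locally constant coefficients $a_j$. We use the following facts (see
\cite{Dav, PV, RLL}).
\begin{enumerate}
\item[(F1)] The algebra $\Cts(Y_i)\rtimes_\sigma\Z$ has a faithful tracial state,
so it is stably finite. It is simple if $Y_i$ is infinite, and it is a matrix
algebra over $\Cts(\mathbb T)$ if $Y_i$ is finite.
\item[(F2)] Its $\Kone$-group is infinite cyclic, generated by the canonical
unitary. Thus $\Kone(A/I)=\Z^k$, with basis given by the unitaries
$u_i=(1,\dots,1,u,1,\dots,1)$.
\item[(F3)] The index map $\Ind:\Z^k\to\Kzero(I)$ vanishes on $[\pi(b)]_1$ if
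$b\in A$ is invertible. If $w$ is a partial isometry in a matrix algebra over $A$
and $\pi(w)$ is unitary, then $\Ind[\pi(w)]_1=[1-w^*w]_0-[1-ww^*]_0$.
\item[(F4)] An AF algebra has an approximate unit of projections, its projections
are classified up to equivalence by their $\Kzero$-classes, and the invertible
elements are dense in its unitization. Its ordered $\Kzero$-group is the limit of
those of the finite dimensional stages.
\end{enumerate}
Recall that $A$ has stable rank at most $n$ if the $n$-tuples which generate $A$
as a left ideal are dense in $A^n$. For $n=1$ this is equivalent to density of the
invertible elements. It has real rank zero if the invertible self-adjoint elements
are dense among the self-adjoint ones.

\subsection{Kakutani-Rokhlin partitions and Bratteli diagrams}
A \textit{tower} is a family of disjoint nonempty clopen sets
$B,\sigma(B),\dots,\sigma^{J-1}(B)$, called its \textit{floors}. The elements
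\begin{equation}\label{units}
\chi_{\sigma^j(B)}u^{l-j},\qquad 0\leq j,l<J,
\end{equation}
are matrix units. A \textit{Kakutani-Rokhlin partition} $\cP$ is a partition of
$X$ into the floors of finitely many towers. Its \textit{roof} $Z$ is the union of
the top floors, so that $\sigma(Z)$ is the union of the bottom floors. The matrix
units of all its towers span a finite dimensional algebra $F(\cP)\subseteq\cA$.

\begin{lem}\label{towers}
A clopen set $Z$ which meets every $Y_i$ is the roof of a Kakutani-Rokhlin
partition refining any given clopen partition of $X$.
\end{lem}

\begin{proof}
The closure of a forward orbit contains a minimal component, so every forward
orbit meets $Z$. By compactness it does so in bounded time. Hence each orbit is
divided into segments of bounded length which start in $\sigma(Z)$ and stop on
first reaching $Z$. Group these segments into towers according to their length and
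their itinerary through the given partition.
\end{proof}

\begin{defn}\label{model}
A \textit{model} consists of disjoint clopen sets $U_i\supseteq Y_i$ and
successively finer Kakutani-Rokhlin partitions $\cP_n$ generating the topology,
such that
\begin{enumerate}
\item the roofs $Z_n$ decrease, lie in $\bigcup_iU_i$, and satisfy
$\bigcap_nZ_n\subseteq Y$;
\item each $U_i$ and each $\sigma(U_i)$ is a union of floors of every $\cP_n$.
\end{enumerate}
For a tower $v$ of $\cP_n$, define $m_+(v)$ and $m_-(v)$ by requiring that its top
floor lie in $U_{m_+(v)}$ and its bottom floor lie in $\sigma(U_{m_-(v)})$. Denote
by $V_o^n$ the set of towers of $\cP_n$ which miss $Y$. The model is
\textit{non-elementary} if for each $n$ there is $n'>n$ such that no tower of
$V_o^{n'}$ passes exactly once through a tower of $V_o^n$.
\end{defn}

Models exist: pick $y_i\in Y_i$, let $Z_n$ decrease to $\{y_1,\dots,y_k\}$, and
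apply Lemma \ref{towers} repeatedly. Note that if a tower $v$ meets $Y_i$, then all
its floors do, and so $m_+(v)=m_-(v)=i$.

\begin{rem}
Definition \ref{model} covers the Vershik map of a $k$-simple ordered Bratteli
diagram \cite[Definition 5.3]{BNS}. The cylinder sets of the finite paths ending at
a vertex $v$ form a tower, and the roofs decrease to the set of maximal paths. Take
for $U_i$ the set of paths through $V^1_i$. At each level $n\geq 2$ where the labels
$m_\pm$ of \cite{BNS} are defined, the top floor of $v$ lies in $U_{m_+(v)}$. If
$\sigma$ takes a path from the top of $v$ to the bottom of $v'$, then
$m_-(v')=m_+(v)$. This is clear if the path is maximal or its first non-maximal
edge lies in one of the $k$ simple subdiagrams; otherwise it is Condition (3) of
that definition, applied to this edge. So the bottom floor of $v'$ lies in
$\sigma(U_{m_-(v')})$. These levels therefore form a model, and $m_\pm$, $V_o^n$,
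and ``non-elementary'' have the same meaning as in \cite[Definitions 5.1 and 5.3]{BNS}.
\end{rem}

From now on, fix an arbitrary model.

\begin{lem}\label{AF}
The ideal $I$ is AF, and $\Kzero(I)=\varinjlim\Z^{V_o^n}$ as ordered groups. If
$\varphi:X\to\Z$ vanishes on $Y$ and is constant on the floors of $\cP_n$, then the
coordinate of $[\varphi]_0$ at $v\in V_o^n$ is the sum of the values of $\varphi$ on
the floors of $v$.
\end{lem}

\begin{proof}
Let $F_n\subseteq I$ be the sum of the summands of $F(\cP_n)$ indexed by $V_o^n$.
Since the partitions refine each other and the roofs decrease,
$F_n\subseteq F_{n+1}$. A compact open set $E\subseteq X\setminus Y$ is, for large
$n$, a union of floors disjoint from $Z_n$, so that $\chi_E,\chi_Eu\in F_n$. These
elements generate $I$, and hence $I=\overline{\bigcup_nF_n}$. Finally, each floor of
$v$ is a minimal projection of the summand indexed by $v$.
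\end{proof}

In particular, an equality or inequality in $\Kzero(I)$ holds coordinatewise at all
sufficiently high levels.

\section{Transition graphs and the index map}\label{sec-graph}

\subsection{The index map as a coboundary map}

\begin{defn}[Definition 7.1 of \cite{BNS}]
The \textit{transition graph} $L_n$ has vertices $1,\dots,k$ and, for each
$v\in V_o^n$, one edge from $m_-(v)$ to $m_+(v)$.
\end{defn}

\begin{lem}\label{cut}
Each $L_n$ is connected. If $\sigma$ is moving, each $L_n$ is strongly connected.
\end{lem}

\begin{proof}
Let $\emptyset\neq\Lambda\subsetneq\{1,\dots,k\}$, and let $E$ be the union of all
towers $v$ of $\cP_n$ with $m_+(v)\in\Lambda$. Then
$E\cap Y=\bigcup_{i\in\Lambda}Y_i$, so $E\neq\emptyset,X$. The sets $E$ and
$\sigma(E)$ agree off the bottom floors. The bottom floor of $v$ lies in $E$ exactly
when $m_+(v)\in\Lambda$, and in $\sigma(E)$ exactly when $m_-(v)\in\Lambda$. Since
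$\sigma(E)\neq E$, some edge enters or leaves $\Lambda$. If
$\sigma(E)\not\subseteq E$, some edge leaves $\Lambda$.
\end{proof}

\begin{thm}\label{index}
For $c\in\Z^k$ and every $n$, the element $\Ind(c)$ is represented at level $n$ by
the vector
\begin{equation}\label{gradient}
\big(c_{m_+(v)}-c_{m_-(v)}\big)_{v\in V_o^n}.
\end{equation}
The kernel of $\Ind$ is $\Z(1,\dots,1)$, and hence $H\cong\Z^{k-1}$.
\end{thm}

\begin{proof}
Put $U=U_i$ and $w=\chi_Uu+\chi_{X\setminus(U\cup\sigma(U))}$. Then $\pi(w)=u_i$,
$1-w^*w=\chi_{U\setminus\sigma(U)}$, and $1-ww^*=\chi_{\sigma(U)\setminus U}$. By
(F3), $\Ind[u_i]_1=[\chi_U-\chi_{\sigma(U)}]_0$. If $v$ has height $J$ and $x$ is in
its bottom floor, the coordinate of this class at $v$ is
$$
\sum_{j=0}^{J-1}\big(\chi_U(\sigma^jx)-\chi_U(\sigma^{j-1}x)\big)
=\chi_U(\sigma^{J-1}x)-\chi_{\sigma(U)}(x)=\delta_{i,m_+(v)}-\delta_{i,m_-(v)}.
$$
This proves \eqref{gradient}. Since $L_n$ is connected, \eqref{gradient} vanishes
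if and only if $c$ is constant.
\end{proof}

\begin{rem}
Thus $\Ind[u_i]_1$ is the sum of the edges entering $i$ minus the sum of the edges
leaving $i$. This is the sign used in \cite[Section 8]{BNS}; Theorem 7.5 of that
paper is printed with the opposite one.
\end{rem}

\subsection{Stable finiteness}
The equivalence of (1) and (4) below is a case of Pimsner's theorem
\cite[Theorem 9]{Pim}. For (3), compare \cite[Proposition 3.16]{ELN}.

\begin{thm}\label{finite}
The following conditions are equivalent:
\begin{enumerate}
\item $\sigma$ is moving;
\item every $L_n$ is strongly connected;
\item $H\cap\Kzero^+(I)=\{0\}$;
\item $A$ is stably finite.
\end{enumerate}
They always hold if $k=1$. If they hold and $k\geq2$, then $|V_o^n|\geq k$ for
every $n$.
\end{thm}

\begin{proof}
Lemma \ref{cut} gives (1)$\Rightarrow$(2).

(2)$\Rightarrow$(3). If $\Ind(c)\geq0$, then by \eqref{gradient} the function $c$ is
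nondecreasing along the edges of some $L_n$. So $c$ is constant and $\Ind(c)=0$.

(3)$\Rightarrow$(4). If $w$ is an isometry in a matrix algebra over $A$, then
$\pi(w)$ is unitary by (F1). By (F3), $[1-ww^*]_0\in H\cap\Kzero^+(I)=\{0\}$. Since
$I$ is AF, $ww^*=1$.

(4)$\Rightarrow$(1). If $\sigma(E)\subsetneq E$, then $\chi_E$ is equivalent to its
proper subprojection $\chi_{\sigma(E)}$.

Condition (2) is trivial for $k=1$. For $k\geq2$ it implies that each of the $k$
vertices is the source of an edge.
\end{proof}

\begin{cor}\label{non-el}
If the model is non-elementary, then the conditions of Theorem \ref{finite} hold.
\end{cor}

\begin{proof}
Otherwise there is a nonempty wandering clopen set. For large $n$ it contains a
floor of some $v\in V_o^n$. For each $n'>n$, some tower of $V_o^{n'}$ passes through
$v$, and it cannot do so twice.
\end{proof}

\begin{example}[cf.\ Example 3.15 of \cite{ELN}]\label{north-south}
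Let $(C,\tau)$ be an odometer, let $X=(\Z\cup\{\pm\infty\})\times C$, and put
$\sigma(j,x)=(j+1,\tau x)$. This is an aperiodic Cantor system with minimal
components $\{\pm\infty\}\times C$. It is indecomposable, since every other orbit
accumulates on both components. The clopen set $\{(j,x): j\geq0\}$ is mapped
properly into itself, so $A$ is not stably finite. Thus (C) needs a hypothesis.
\end{example}

\subsection{Infinitesimals and rational rank}
The ordered group $\Kzero(I)$ is \textit{simple} if each nonzero positive element is
an order unit; this is the case for the strongly $k$-simple diagrams of \cite{BNS}.
An element $d$ is then an \textit{infinitesimal} if $-g<td<g$ for all $g>0$ and all
$t\in\N$. The next statement holds in every model.

\begin{cor}\label{inf}
The coordinates of each $d\in H$ are bounded independently of the level. If
$\Kzero(I)$ is simple, then $d$ is an infinitesimal. If $k\geq2$, then $\Kzero(I)$
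has rational rank at least $k$.
\end{cor}

\begin{proof}
By \eqref{gradient}, the coordinates of $d=\Ind(c)$ are bounded by
$D=\max_{i,j}|c_i-c_j|$.

Assume that $\Kzero(I)$ is simple, and let $g>0$, $t\in\N$, and $M>tD$. Some floor
$B\subseteq X\setminus Y$ satisfies $[\chi_B]_0\leq g$. Dividing $B$ into $M$ nonempty
clopen sets gives $g\geq g_1+\dots+g_M$ with all $g_j>0$. By simplicity, there is
$r\in\N$ with $-rg_j\leq d\leq rg_j$ for all $j$. Pass to a level where all these
inequalities hold coordinatewise. Wherever $d$ has a nonzero coordinate, each $g_j$
has coordinate at least $1$, so $g$ has coordinate at least $M$. Hence $g\pm td>0$.

Let $k\geq2$, so that $I\neq0$. If $\sigma$ is moving, no nonzero multiple of an
element $g>0$ lies in $H\cong\Z^{k-1}$, and the rank is at least $k$. If not, divide a
nonempty wandering clopen set $W$ into $k$ nonempty clopen sets. No tower has two
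floors in $W$, so at every high level the classes of these sets have disjoint
nonempty supports. They are therefore linearly independent.
\end{proof}

\section{Real rank and stable rank}\label{sec-rank}

\subsection{Finite sections}
Let $\N=\{1,2,\dots\}$, and let $R_N$ be the projection of $\ell^2(\N)$ onto the first
$N$ coordinates. We regard an $N\times N$ matrix, and also its inverse, as an
operator on $\ell^2(\N)$ which vanishes on the remaining coordinates.

\begin{lem}\label{sections}
Let $S$ be an invertible operator on $\ell^2(\N)$, let $m\in\N$, and let $\eps>0$. For
all large $N$ there is an invertible $N\times N$ matrix $h_N$, self-adjoint if $S$ is,
such that, with $P=R_m$ and $Q_N=R_N-R_{N-m}$,
$$
\norm{h_N-R_NSR_N}<\eps,\qquad \norm{Q_Nh_N^{-1}P}<\eps,\qquad
\norm{Ph_N^{-1}Q_N}<\eps .
$$
\end{lem}

\begin{proof}
Fix $0<\gamma<\min\{\eps,\norm{S^{-1}}^{-1}\}$. Write $S_N=R_NSR_N=w_N|S_N|$, where
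$w_N$ is a unitary $N\times N$ matrix, chosen self-adjoint and commuting with $S_N$ if
$S=S^*$. Raise the small singular values to $\gamma$ by putting
$$
h_N=S_N+w_N(\gamma-|S_N|)_+ .
$$
Then $\norm{h_N-S_N}\leq\gamma$ and $\norm{h_N^{-1}}\leq\gamma^{-1}$. The bounded
sequence $S_N^*S_N$ tends strongly to $S^*S$, so $(\gamma-|S_N|)_+$ tends strongly to
$(\gamma-|S|)_+=0$. Hence $h_N\to S$ strongly, and
$$
h_N^{-1}-R_NS^{-1}=h_N^{-1}(S-h_N)S^{-1}\to0\quad\text{strongly.}
$$
Since $Q_N\to0$ strongly and $P$ has finite rank, $\norm{Q_Nh_N^{-1}P}\to0$. The same
argument applies to $h_N^*=S_N^*+w_N^*(\gamma-|S_N^*|)_+$, and gives
$\norm{Ph_N^{-1}Q_N}\to0$.
\end{proof}

\subsection{Approximation by invertible elements}
For $x\in X$, let $\rho_x$ be the representation of $A$ on $\ell^2(\Z)$ along the orbit
of $x$. The $(j,l)$ entry of $\rho_x(\sum_na_nu^n)$ is $a_{l-j}(\sigma^jx)$. Denote by
$T_x(a)$ the compression of $\rho_x(a)$ to $\ell^2(\N)$. Fix points $y_i\in Y_i$.

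\begin{prop}\label{approx}
Assume that $\sigma$ is aperiodic, and let $a\in\cA$. If each $T_{y_i}(a)$ is a norm
limit of invertible operators, then $a$ is a limit of invertible elements of $A$. If
$a=a^*$, then $a$ is a limit of invertible self-adjoint elements of $A$.
\end{prop}

\begin{proof}
Assume that $\norm{a}\leq1$, write $a=\sum_{|j|\leq m}a_ju^j$ with $m\geq1$, and let
$\eps>0$. Choose invertible operators $S_i$ with $\norm{S_i-T_{y_i}(a)}<\eps$. If $a=a^*$,
the spectral theorem provides self-adjoint ones. Apply Lemma \ref{sections} to
$S_1,\dots,S_k$ with a common $N\geq2m$.

The orbits of the $y_i$ are infinite and disjoint. So there are clopen neighbourhoods
$B_i$ of $y_i$ such that the sets
$$
\sigma^j(B_i),\qquad 1\leq i\leq k,\quad -m<j\leq N+m,
$$
are pairwise disjoint and the coefficients of $a$ are constant on each of them. Put
$$
Z=\bigcup_iB_i,\qquad e=\sum_{j=1}^N\chi_{\sigma^j(Z)},\qquad f=1-e .
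$$
The matrix units \eqref{units} of the $k$ towers $\sigma(B_i),\dots,\sigma^N(B_i)$ span a
copy of $\bigoplus_{i=1}^k\mathrm M_N(\mathbb C)$ in $\cA$ with unit $e$. It contains
$eae=\bigoplus_iR_NT_{y_i}(a)R_N$. Let $h$ be the direct sum of the matrices given by Lemma
\ref{sections}, and let $P$ and $Q$ be the projections of the lowest $m$ and the highest
$m$ floors of these towers. Then
$$
\norm{h-eae}<2\eps,\qquad\norm{Ph^{-1}Q}<\eps,\qquad\norm{Qh^{-1}P}<\eps .
$$
Since $a$ moves points by at most $m$ steps, $eaf=(P+Q)af$ and $fae=fa(P+Q)$. Therefore
$faf-fah^{-1}af=s-z$, where
\begin{align*}
s&=faf-faPh^{-1}Paf-faQh^{-1}Qaf,\\
z&=faPh^{-1}Qaf+faQh^{-1}Paf,\qquad\norm{z}<2\eps .
\end{align*}

We claim that $s\in\cA$ lies in a finite dimensional algebra. Let $x\in Z$. In $\rho_x$,
the projection $f$ vanishes at the positions $1,\dots,N$, so $faf$ has no nonzero entry
joining a position $\leq0$ to a position $>0$. Neither do the other two terms of $s$. Indeed,
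the second only joins positions among the $m$ just before one and the same passage through
$e$, and the third only joins positions among the $m$ just after one. Thus $s$ never joins
two points of an orbit which are separated by a step from $Z$ to $\sigma(Z)$. By Lemma
\ref{towers}, choose $\cP$ with roof $Z$ such that $f$ and the coefficients of $s$ are
constant on its floors. Then $s$ is a linear combination of the matrix units of $\cP$, that
is, $s\in fF(\cP)f$.

Choose an invertible element $s'$ of the finite dimensional algebra $fF(\cP)f$ with
$\norm{s'-s}<\eps$, and put, with respect to $1=e+f$,
$$
b=\begin{pmatrix}h&eaf\\ fae&faf+z+s'-s\end{pmatrix}
=\begin{pmatrix}e&0\\ fah^{-1}&f\end{pmatrix}
\begin{pmatrix}h&0\\0&s'\end{pmatrix}
\begin{pmatrix}e&h^{-1}af\\0&f\end{pmatrix}.
$$
Then $b$ is invertible and $\norm{b-a}<3\eps$. If $a=a^*$, then $h$, $s$, and $z$ are
self-adjoint. In that case choose $s'$ self-adjoint, so that $b=b^*$.
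\end{proof}

Since $\cA$ is dense in $A$, the second assertion of the proposition gives the following.

\begin{thm}\label{rr}
If $\sigma$ is aperiodic, then $A$ has real rank zero.
\end{thm}

\subsection{Stable rank}

\begin{thm}\label{sr}
The algebra $A$ has stable rank $2$ if $k\geq2$, and stable rank $1$ if $k=1$.
\end{thm}

\begin{proof}
\textit{The stable rank is at most $2$.} This is Euclid's algorithm, as in
\cite[Theorem 7.1]{Rie}. Let $\Omega$ be the closure of the set of pairs which generate $A$ as
a left ideal. It is invariant under left multiplication by $\mathrm{GL}_2(A)$. Multiplying by
a power of $u$, it suffices to show that $(a,b)\in\Omega$ when
$a=\sum_{j=0}^pa_ju^j$ and $b=\sum_{j=0}^qb_ju^j$ with $a_j,b_j\in\Cts(X)$. We use induction on
$p+q$, and may assume that $p\geq q$. As $X$ is a Cantor set, a small perturbation makes $b_q$
invertible. If $q=0$, we are done. Otherwise, subtracting $\varphi u^{p-q}b$ from $a$, for a
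suitable $\varphi\in\Cts(X)$, lowers $p$.

\textit{The case $k\geq2$.} If the invertible elements were dense, one of them, say $b$, would
satisfy $\norm{\pi(b)-u_1}<1$. Then $\Ind[u_1]_1=\Ind[\pi(b)]_1=0$, contrary to Theorem
\ref{index}.

\textit{The case $k=1$ with $Y$ infinite.} Let $a\in\cA$ and $T=T_{y_1}(a)$. For $\eps>0$, let
$p$ and $q$ be the spectral projections of $|T|$ and $|T^*|$ for $[0,\eps]$. Modulo compact
operators, $T_{y_1}$ is a unital *-homomorphism which factors through the simple finite algebra
$A/I$. Hence, if either $T^*T$ or $TT^*$ is invertible modulo compact operators, then $T$ is
Fredholm. So either $p$ and $q$ both have infinite rank for every $\eps$, or $T$ is Fredholm. In
the second case we may assume that $T$ has index zero, on replacing $a$ by some $au^j$, since
$T_{y_1}(u)$ has index one. In both cases $p$ and $q$ have the same rank for small $\eps$. If $w$
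is a partial isometry from $p$ to $q$, then $T(1-p)+\eps w$ is invertible and within $2\eps$ of
$T$ (cf.\ \cite{FK}). Now apply Proposition \ref{approx}.

\textit{The case $k=1$ with $Y$ finite.} This is the usual lifting argument (cf.\
\cite[Proposition 4]{LR}). The invertible elements are dense in a matrix algebra over
$\Cts(\mathbb T)$, so it suffices to approximate an element $a\in A$ with $\pi(a)$ invertible. For
small $\delta>0$ one has $(\delta-a^*a)_+\in I$. Hence some projection $e$ from an approximate unit
of $I$ satisfies $(1-e)a^*a(1-e)\geq\frac\delta2(1-e)$. The polar part $w$ of $a(1-e)$ then lies in
$A$, $w^*w=1-e$, and $\pi(w)$ is unitary. Since $H=\{0\}$, (F3) and (F4) give a partial isometry
$w_0\in I$ from $e$ to $1-ww^*$. Then $b=a(1-e)+w_0$ is invertible, and $b^{-1}a\in1+I$ is a limit of
invertible elements by (F4). So is $a$.
\end{proof}

Theorems \ref{finite}, \ref{rr}, and \ref{sr}, with Corollary \ref{non-el}, give the corrected form
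of \cite[Corollary 7.11]{BNS}.

\begin{cor}
Let $(X,\sigma)$ be an indecomposable Cantor system with $k$ minimal components. Then
$\Cts(X)\rtimes_\sigma\Z$ has stable rank $\min\{k,2\}$, and it has real rank zero if $\sigma$ is
aperiodic. It is stably finite if and only if $\sigma$ is moving, and in particular whenever $k=1$ or
the system has a non-elementary model.
\end{cor}

\end{document}
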